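\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\RR{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The generalized Cheeger problem in 2d strips]{On the generalized Cheeger problem in 2d strips\\ and Bonnesen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pratelli and Saracco determined the subsets of a rectangle, of a curved strip and of a generalized annulus which minimize the ratio between the perimeter and a power of the area. We give a simpler proof of their structure theorems. It rests on a Bonnesen-type inequality for polygons, obtained by counting, and on the inequality between the arithmetic and the geometric mean. No existence or regularity theory for minimizers is needed, and the assumption on the length of the strip is weakened.
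\end{abstract}

\maketitle

\section*{Introduction}

Given an open set $\Omega\subseteq\R^2$ and a number $1<\alpha<2$, the $\alpha$-Cheeger problem is the minimization
\[
h_\alpha(\Omega):=\inf\big\{\RR(E):\ E\subseteq\Omega,\ 0<|E|<\infty\big\}\,,\qquad \RR(E):=\frac{P(E)}{|E|^{1/\alpha}}\,,
\]
where $|E|$ is the area and $P(E)$ the perimeter of the Borel set $E$. The minimizers are called \emph{$\alpha$-Cheeger sets}. The excluded value $\alpha=1$ gives the classical Cheeger problem, for which we refer to the surveys~\cite{Leo,Par}.

In~\cite{PS}, Pratelli and Saracco solved this problem for rectangles and curved strips of width $2$. The answer depends on the number
\[
M:=\frac\pi2\cdot\frac{2-\alpha}{\alpha-1}\,.
\]
If the domain has room for a piece of strip of length $M$ with a half-disk on each end, then the sets of this kind are the minimizers. Otherwise the only minimizer is the strip with its corners rounded by four arcs of the same radius $r<1$. In a generalized annulus, the competition is between the sets of the first kind and the whole domain.

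Their proof starts from an abstract minimizer. The regularity theory for the constrained isoperimetric problem shows that its free boundary consists of circular arcs tangent to $\partial\Omega$, and the possible positions of these arcs are then examined. Later, Leonardi and Saracco~\cite{LS} described the isoperimetric sets of Jordan domains without necks, and Caroccia and Saracco~\cite{CS} related them to the $\alpha$-Cheeger sets. These results cover many more domains, but they too depend on the regularity theory, and they build on the rolling-ball and cut-locus arguments of~\cite{LP,LNS}.

Our aim is to prove the structure theorems of~\cite{PS} by a direct comparison. Let $E^r$ be the set of the centers of the disks of radius $r$ contained in $E$. Every simple polygon $E$ with $|E|>\pi r^2$ satisfies
\begin{equation}\label{B}
|E|-rP(E)+\pi r^2\leq |E^r|\,.
\end{equation}
The right-hand side is at most $|\Omega^r|$, and the expected minimizers attain this upper bound. One application of the arithmetic--geometric mean inequality then shows that they are optimal, and the case of equality shows that there are no others.

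Inequality~\eqref{B} is classical in substance. When $E^r$ is empty it is Bonnesen's inequality~\cite{Bon,Oss}, and for smaller $r$ it also follows by integrating Sz.-Nagy's bound~\cite{Nagy} on the length of inner parallel curves. The proof that we include is a polygonal version of the integral-geometric argument of Santal\'o and Blaschke, see~\cite{San}. Osserman~\cite{OssDrum} already used Bonnesen's inequality to bound the Cheeger constant in terms of the inradius. Applying Steiner's formula to $\Omega^r$ is the idea behind the inner Cheeger formula of~\cite{KL,LP,LNS}, and the functional $P(E)-|E|/r$, restricted to sets of area at least $\pi r^2$, is central in~\cite{LS}. Our contribution is the observation that~\eqref{B} can replace the whole analysis of the free boundary, including the classification of the minimizers.

In Section~\ref{prelim} we prove~\eqref{B} and reduce the problem to polygons, and in Section~\ref{criterion} we deduce a criterion for minimality. Section~\ref{rectangles} applies it to rectangles. Section~\ref{strips} treats open strips and, finally, generalized annuli.

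\section{Preliminary properties\label{prelim}}

This section contains our two tools, namely inequality~\eqref{B} and the reduction to polygons. We write $B_r(z)$ for the open disk of center $z$ and radius $r$, we set $B_r=B_r(0)$, and we identify competitors which differ by a null set. Accordingly, we define
\[
E^r:=\big\{z\in\R^2:\ |B_r(z)\setminus E|=0\big\}\,.
\]
This is a closed set, and for polygons and strips it is the usual inner parallel set.

We use only the following facts about the perimeter, for which we refer to~\cite{Mag}. It is lower semicontinuous under $L^1$ convergence, it does not increase when a set is intersected with a disk, and it satisfies
\[
P(E\cap F)+P(E\cup F)\leq P(E)+P(F)\,,\qquad P(E)\geq 2\sqrt{\pi|E|}\,.
\]
Moreover, a set of finite perimeter compactly contained in $\Omega$ is the $L^1$ limit, with convergence of the perimeters, of compact subsets of $\Omega$ bounded by finitely many disjoint simple closed polygonal curves.

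\begin{lem}\label{count}
Let $Q$ be a compact simple polygon and $r>0$. If $|Q|>\pi r^2$, then $Q$ satisfies~\eqref{B}. In any case,
\begin{equation}\label{outer}
|Q+B_r|\leq |Q|+rP(Q)+\pi r^2\,.
\end{equation}
\end{lem}
\begin{proof}
Triangulate $Q$ by diagonals. The graph having the triangles as nodes and the diagonals as edges is a tree. For $z\in\R^2$, let $v,e,d,f$ be the numbers of vertices, sides, diagonals and triangles which meet $B=B_r(z)$. By Steiner's formula, the points $z$ for which $B$ meets a compact convex set $K$ fill an area $|K|+rP(K)+\pi r^2$, where the perimeter of a segment is twice its length. The triangles outnumber the diagonals by one, and there are as many sides as vertices. Hence
\begin{equation}\label{integrals}
\int_{\R^2}(f-d)=|Q|+rP(Q)+\pi r^2\,,\qquad \int_{\R^2}(e-v)=2rP(Q)\,.
\end{equation}

The triangles and the diagonals which meet $B$ form a forest with $f-d$ trees. Each triangle meets $B$ in a convex set, and two triangles with a common point in $B$ are linked by diagonals through that point. Therefore $f-d$ is the number of components of $Q\cap B$. In particular $f-d\geq1$ on $Q+B_r$, which gives~\eqref{outer}.

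If $|Q|>\pi r^2$, then $B$ cannot contain all the vertices, so $e-v$ is the number of components of $\partial Q\cap B$. A component of $Q\cap B$ which misses $\partial Q$ is open and closed in $B$, hence it is the whole of $B$. Thus $f-d\leq e-v$, unless $B\subseteq Q$, in which case $f-d=1$ and $e-v=0$. Subtracting the two identities in~\eqref{integrals}, we obtain~\eqref{B}.
\end{proof}

Let us now introduce the domains, with the terminology of~\cite{PS}.

\begin{defin}[Strips]\label{defstrip}
Let $I$ be one of $(0,L)$, $(0,+\infty)$, $\R$, $\R/L\Z$. Let $\gamma:\overline I\to\R^2$ be a unit speed curve of class ${\rm C}^{1,1}$, let $\nu$ be obtained by rotating $\gamma'$ counterclockwise by $\pi/2$, and assume that
\[
\Psi(s,t):=\gamma(s)+t\nu(s)
\]
is injective on $\overline I\times[-1,1]$. The set $\Omega=\Psi\big(I\times(-1,1)\big)$ is a \emph{strip}, and its \emph{length} is $L=|I|\leq+\infty$. It is a \emph{generalized annulus} if $I=\R/L\Z$, and an \emph{open strip} otherwise. The segments $\{s=c\}$ are its \emph{sections}, those at the endpoints of $I$ are its \emph{lateral sides}, and the curves $\{t=\pm1\}$ are its \emph{horizontal sides}.
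\end{defin}

Write $\gamma''=\kappa\nu$, so that $\partial_s\Psi=(1-t\kappa)\gamma'$ and $\partial_t\Psi=\nu$. Injectivity prevents the Jacobian $1-t\kappa$ from changing sign, hence $|\kappa|\leq1$. For $J\subseteq I$ and $\tau\leq1$ we get
\begin{equation}\label{area}
\big|\Psi\big(J\times[-\tau,\tau]\big)\big|=2\tau|J|\,,
\end{equation}
and the two curves $\Psi(J\times\{\pm\tau\})$ have total length $2|J|$. By~\eqref{area} a bounded set meets only a bounded portion of the strip, so $s$ and $t$ are continuous functions on $\overline\Omega$. Since $\nabla t=\nu(s)$ in $\Omega$, we have
\begin{equation}\label{lip}
|t(p)-t(q)|\leq|p-q|\qquad\hbox{if the open segment $pq$ lies in $\Omega$,}
\end{equation}
with equality only if the segment is part of a section. Finally, $\Psi(s,\pm1)\notin\Omega$ gives
\begin{equation}\label{tube}
\Omega^r\subseteq\{|t|\leq1-r\}\,.
\end{equation}

The \emph{topped substrip} $T(c,d)$, of length $d-c$, is the union of $\Psi\big([c,d]\times(-1,1)\big)$ and of the two open half-disks of radius $1$ erected outwards on its ends. It \emph{fits} into $\Omega$ if these three pieces are disjoint and contained in $\Omega$. It then has area $2(d-c)+\pi$ and perimeter $2(d-c)+2\pi$. In an open strip disjointness is automatic: the half-disks are connected and miss their own sections, so they lie in $\{s<c\}$ and $\{s>d\}$.

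A polygonal region in $\Omega$ will be called \emph{admissible} if it is a simple polygon or, when $\Omega$ is a generalized annulus, a \emph{ring}. By this we mean a simple polygon deprived of the interior of a smaller one which contains the hole of $\Omega$.

\begin{lem}\label{reduction}
Let $\Omega$ be a strip. Then $h_\alpha(\Omega)$ is the infimum of $\RR$ among admissible regions, and every $\alpha$-Cheeger set $E$ is the $L^1$ limit of admissible regions $Q_k$ with $P(Q_k)\to P(E)$.
\end{lem}
\begin{proof}
Let $E\subseteq\Omega$ have finite perimeter and $0<|E|<\infty$. We first approximate it by sets compactly contained in $\Omega$, with an argument taken from~\cite{LP}. After intersecting $E$ with a large disk, we may assume for this purpose that $L<\infty$. Removing margins of width $1/k$ in the coordinates $(s,t)$, we obtain sets $\Omega_k\subset\subset\Omega$ with $\Omega_k\to\Omega$ and $P(\Omega_k)\to P(\Omega)$. Since $E\cup\Omega_k\to\Omega$,
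\[
\limsup P(E\cap\Omega_k)\leq P(E)+P(\Omega)-\liminf P(E\cup\Omega_k)\leq P(E)\,.
\]
Hence there are polygonal sets $E_k\subseteq\Omega$ with $E_k\to E$ in $L^1$ and $P(E_k)\to P(E)$.

Let $F_k$ be the union of $E_k$ with all its holes which are contained in $\Omega$. The components $Q_{k,i}$ of $F_k$ are admissible, and we call $Q_k$ one of largest area. If $h$ is the infimum of $\RR$ among admissible regions, then
\[
P(E_k)\geq\sum_iP(Q_{k,i})\geq h\sum_i|Q_{k,i}|^{\frac1\alpha}\geq h\,|F_k|\,|Q_k|^{\frac1\alpha-1}\geq h\,|F_k|^{\frac1\alpha}\geq h\,|E_k|^{\frac1\alpha}\,.
\]
So $\RR(E)\geq h$, that is, $h=h_\alpha(\Omega)$. If $E$ is an $\alpha$-Cheeger set, both ends of the chain tend to $P(E)>0$, and this forces $|F_k|\to|E|$ and $|Q_k|\to|E|$. As $E_k$ and $Q_k$ are both contained in $F_k$, we get $Q_k\to E$. Finally, $P(Q_k)\leq P(E_k)$ and semicontinuity give $P(Q_k)\to P(E)$.
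\end{proof}

\begin{cor}\label{limit}
If the regions $Q_k$ are simple polygons, as always happens in an open strip, then the $\alpha$-Cheeger set $E$ satisfies~\eqref{B} whenever $|E|>\pi r^2$.
\end{cor}
\begin{proof}
Up to a subsequence $\sum_k|Q_k\triangle E|<\infty$, so all the sets $Q_k^r$ lie in a fixed set of finite area. A point which belongs to infinitely many $Q_k^r$ belongs to $E^r$. By Fatou's lemma $|E^r|\geq\limsup|Q_k^r|$, and Lemma~\ref{count} concludes the proof.
\end{proof}

\section{A criterion for minimality\label{criterion}}

In this section we turn~\eqref{B} into a sharp lower bound for $\RR$, and we study the case of equality.

\begin{lem}\label{key}
Let $\Omega$ be a strip, and let $0<r\leq1$ and $V>\pi r^2$ satisfy
\[
(\alpha-1)V=\pi r^2-|\Omega^r|\,.
\]
If a competitor $F\subseteq\Omega$ satisfies either~\eqref{B} or $|F|\leq\pi r^2$, then $\RR(F)\geq\alpha V^{1-1/\alpha}/r$. Equality is possible only if $|F|=V$ and $|F^r|=|\Omega^r|$.
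\end{lem}
\begin{proof}
If~\eqref{B} holds, the weighted arithmetic--geometric mean inequality gives
\begin{equation}\label{chain}
rP(F)\geq|F|+\pi r^2-|F^r|\geq|F|+(\alpha-1)V\geq\alpha\,|F|^{\frac1\alpha}\,V^{1-\frac1\alpha}\,,
\end{equation}
and the conditions for equality follow. The chain~\eqref{chain} is also valid for the disk $B_r$, and its last inequality is then strict. This settles the case $|F|\leq\pi r^2$, because the isoperimetric inequality and $\alpha<2$ give $\RR(F)\geq\RR(B_r)$.
\end{proof}

\begin{prop}\label{rounded}
Let $\Omega$ be an open strip and $0<r\leq1$. Suppose that a competitor $C\subseteq\Omega$ satisfies
\begin{gather}
|C|-rP(C)+\pi r^2=|\Omega^r|\,,\label{steiner}\\
rP(C)=\alpha|C|\,.\label{balance}
\end{gather}
Then $C$ is an $\alpha$-Cheeger set, $r=\alpha|C|^{1-1/\alpha}/h_\alpha(\Omega)$, and all $\alpha$-Cheeger sets have area $|C|$. If moreover $\Omega^r$ is the closure of its interior and $C\subseteq\Omega^r+B_r$, then $C$ is the only $\alpha$-Cheeger set.
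\end{prop}
\begin{proof}
By~\eqref{balance} and the isoperimetric inequality, $|C|\geq4\pi r^2/\alpha^2>\pi r^2$. So Lemma~\ref{key} applies with $V=|C|$, and the bound which it provides is $\RR(C)$. By Lemma~\ref{count} this bound holds for all simple polygons in $\Omega$, hence $h_\alpha(\Omega)=\RR(C)$ by Lemma~\ref{reduction}.

By Corollary~\ref{limit}, Lemma~\ref{key} also applies to any $\alpha$-Cheeger set $E$, so $|E|=|C|$ and $|E^r|=|\Omega^r|$. Under the additional assumptions, the closed set $E^r\subseteq\Omega^r$ must be the whole of $\Omega^r$. Then $E\supseteq\Omega^r+B_r\supseteq C$, and so $E=C$.
\end{proof}

For $r=1$ the set $\Omega^1$ is negligible, and we identify the minimizers by letting $r\nearrow1$ in~\eqref{B}. Notice that a topped substrip of length $M$ has
\[
\hbox{area }\ 2M+\pi=\frac\pi{\alpha-1}\,,\qquad\hbox{perimeter }\ 2M+2\pi=\frac{\alpha\pi}{\alpha-1}\,,
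\]
so its ratio $\RR$ is $h^*:=\alpha(2M+\pi)^{1-1/\alpha}$.

\begin{prop}\label{topped}
Let $\Omega$ be an open strip into which a topped substrip of length $M$ fits. Then $h_\alpha(\Omega)=h^*$, and the $\alpha$-Cheeger sets are exactly the topped substrips $T(c,c+M)$ which fit into $\Omega$. For each of them, $\gamma([c,c+M])\subseteq\Omega^1$.
\end{prop}
\begin{proof}
These sets satisfy~\eqref{steiner} and~\eqref{balance} with $r=1$. By Proposition~\ref{rounded} they are $\alpha$-Cheeger sets, and any $\alpha$-Cheeger set $E$ has $|E|=2M+\pi$ and $P(E)=2M+2\pi$. By~\eqref{tube} we can write $E^1=\gamma(J)$.

\emph{Step I. The set $J$ is compact and $|J|\geq M$.} For $r<1$, Corollary~\ref{limit} gives
\[
|E^r|\geq|E|-rP(E)+\pi r^2=2M(1-r)+\pi(1-r)^2\,.
\]
The set $E^r$ is compact because $|E|<\infty$. By~\eqref{area} and~\eqref{tube}, its projection $s(E^r)$ has measure at least $M$. As $r\nearrow1$ the compact sets $E^r$ decrease to $E^1$, so their projections decrease to $J$, and the claim follows.

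\emph{Step II. Conclusion.} Let $c=\min J$ and $d=\max J$. The set $E$ contains the disks $B_1(\gamma(s))$ for $s\in J$. In particular it contains the sections over $J$ and the outer half-disks at $c$ and $d$. These pieces are disjoint and have total area $2|J|+\pi\geq|E|$, so they exhaust $E$ and $|J|=M$. If $J$ had a gap in $[c,d]$, the disk at one end of the gap would add some further area to $E$. Thus $J=[c,d]$ and $E=T(c,c+M)$.
\end{proof}

\section{$\alpha$-Cheeger sets for rectangles\label{rectangles}}

For the rectangle $R_L=(0,L)\times(-1,1)$, which is the strip with $\gamma(s)=(s,0)$, it only remains to solve a quadratic equation.

\begin{thm}[Structure theorem for rectangles]\label{thmrect}
Let $1<\alpha<2$ and $L\geq2$.
\begin{itemize}
\item[(i)] If $L<M+2$, the only $\alpha$-Cheeger set of $R_L$ is the rectangle with its corners rounded by arcs of radius
\begin{equation}\label{radius}
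r=\frac{L+2-\sqrt{(L+2)^2-2(4-\pi)(2-\alpha)\alpha L}}{(4-\pi)(2-\alpha)}<1\,.
\end{equation}
\item[(ii)] If $L=M+2$, the only $\alpha$-Cheeger set is the rectangle with its corners rounded by arcs of radius $1$.
\item[(iii)] If $L>M+2$, there are infinitely many $\alpha$-Cheeger sets, namely the topped substrips of length $M$ which fit into $R_L$.
\end{itemize}
\end{thm}
\begin{proof}
The set $T(c,c+M)$ fits if and only if $1\leq c\leq L-M-1$, so~(ii) and~(iii) follow from Proposition~\ref{topped}. For $0<r<1$ the set $(R_L)^r$ is a nondegenerate rectangle, and $C_r=(R_L)^r+B_r$ satisfies~\eqref{steiner} by Steiner's formula. Moreover $|C_r|=2L-(4-\pi)r^2$ and $P(C_r)=2L+4-(8-2\pi)r$, so that
\[
\alpha|C_r|-rP(C_r)=(4-\pi)(2-\alpha)r^2-2(L+2)r+2\alpha L\,.
\]
This polynomial is positive at $0$ and equals $2(\alpha-1)(L-M-2)$ at $1$. In case~(i) its smaller root~\eqref{radius} therefore lies in $(0,1)$, and Proposition~\ref{rounded} applies.
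\end{proof}

\section{$\alpha$-Cheeger sets for strips\label{strips}}

The same argument works for curved strips, once we know their inner parallel sets. We begin with open strips, and we deal with generalized annuli at the end.

\subsection{Open strips}

Let $\Omega$ be an open strip with $\pi\leq L<\infty$. Choose coordinates $(x,y)$ in which $\gamma(0)=0$ and $\gamma'=(\cos\theta,\sin\theta)$ with $\theta(0)=0$. Then $|\theta(s)|\leq s$, and the abscissa of $\Psi(s,t)$ is
\[
x(s,t)=\int_0^s\cos\theta-t\sin\theta(s)\,,\qquad\hbox{with}\quad\partial_sx=(1-t\kappa)\cos\theta\,.
\]
By injectivity $1-t\kappa$ cannot vanish on a whole interval, so $x(\cdot,t)$ is strictly increasing on $[0,\pi/2]$ for every $|t|\leq1$. For the same reason $x(\pi/2,0)>\int_0^{\pi/2}\cos s\,ds=1$, since equality would require $\kappa\equiv1$ or $\kappa\equiv-1$ on $(0,\pi/2)$. Hence there is a unique $a\in[1,\pi/2)$ with $x(a,0)=1$, and
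\begin{equation}\label{barrier}
x\geq1-|t|\qquad\hbox{on the section $\{s=a\}$.}
\end{equation}
For $0<r\leq1$ and $|t|\leq1-r$, the equation $x(s,t)=r$ thus has a unique solution $s=a_r(t)$ in $(0,a]$, which depends continuously on $(r,t)$. At the other end we define in the same way $b\in(L-\pi/2,L-1]$ and $b_r(t)\in[b,L)$. Notice that
\begin{equation}\label{ab}
L-\pi<b-a\leq L-2\,.
\end{equation}

\begin{lem}\label{inner}
For $0<r\leq1$ one has
\[
\Omega^r=\big\{\Psi(s,t):\ |t|\leq1-r,\ a_r(t)\leq s\leq b_r(t)\big\}\,.
\]
In particular $\Omega^1=\gamma([a,b])$.
\end{lem}
\begin{proof}
In view of~\eqref{tube}, fix $p=\Psi(s,t)\in\Omega$ with $|t|\leq1-r$. If $x(p)<r$, a segment contained in $\Omega$ which leaves $p$ in the direction $-e_1$ cannot meet $\{s=a\}$. Indeed, by~\eqref{lip} each of its points $p'$ satisfies
\[
x(p')<r-|p-p'|\leq1-|t(p')|\,,
\]
which is incompatible with~\eqref{barrier}.

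Suppose that $s<a_r(t)$, so that $0<x(p)<r$. The horizontal segment from $p$ to the $y$-axis is not contained in $\Omega$, for otherwise it would remain in $\{0<s<a\}$, where $x>0$. Hence $p\notin\Omega^r$, and likewise if $s>b_r(t)$.

Conversely, suppose that $p\notin\Omega^r$, and let $q\in\partial\Omega$ be closest to $p$. By~\eqref{lip} we have $|t(q)|<1$, so $q$ is an interior point of a lateral side, say the left one, and $p=q+|p-q|e_1$. Thus $x(p)<r$. The segment from $q$ to $p$ starts in $\{s<a\}$ and cannot leave this set, so $s<a_r(t)$.
\end{proof}

For $r<1$, then, $\Omega^r$ is a curvilinear quadrilateral, and it is the closure of its interior. Two of its sides lie on $\{t=\pm(1-r)\}$, and the other two are segments parallel to the lateral sides of $\Omega$.

\begin{lem}\label{corners}
For $0<r<1$, the circles of radius $r$ centered at the vertices of $\Omega^r$ cut off the corners of $\Omega$ by four disjoint arcs, each tangent to a lateral and to a horizontal side. The remaining set $C_r$ is contained in $\Omega^r+B_r$ and satisfies~\eqref{steiner}. Its area and perimeter are continuous in $r$, and they tend to those of $T(a,b)$ as $r\nearrow1$.
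\end{lem}
\begin{proof}
Consider the vertex $p=\Psi(\sigma,1-r)$, where $\sigma=a_r(1-r)$. Take the arc of the points $p+rn$, where the unit vector $n$ turns from $\nu(\sigma)$ to $-e_1$ by the angle $\pi/2-\theta(\sigma)\in(0,\pi)$. It lies in $\overline\Omega$ and starts at $\Psi(\sigma,1)$. For every other $n$ we have $n\cdot\gamma'(\sigma)<0$, so the radius from $p$ to $p+rn$ enters $\{s<\sigma\}$ and never meets the section $\{s=\sigma\}$ again. By the strict form of~\eqref{lip}, it ends at a point with $|t|<1$. Since $x$ vanishes on the arc only at $p-re_1$, this endpoint lies on the left side and the open arc lies in $\Omega$.

The same holds at the other three vertices. The arcs on the left lie in $\{s\leq a\}$, and those on the right in $\{s\geq b\}$. The upper left arc lies above its center and the lower left arc below its center. These two centers are in the same order, because $\partial t/\partial y=\cos\theta>0$ on the segment joining them. The right end is symmetric, so the four arcs are disjoint. Together with the intermediate pieces of $\partial\Omega$ they form a ${\rm C}^1$ Jordan curve, which bounds a set $C_r\subseteq\Omega$.

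When $z$ runs counterclockwise along $\partial C_r$, the outer normal $n$ turns by $2\pi$, and $z-rn$ runs once along $\partial\Omega^r$, pausing at the vertices. Both $z$ and $n$ are Lipschitz if we use the parameter $s$ on the horizontal sides. Green's formula gives
\[
|\Omega^r|=\frac12\oint(z-rn)\wedge d(z-rn)=|C_r|-rP(C_r)+\pi r^2\,.
\]
A point of $C_r$ at distance at least $r$ from $\partial C_r$ belongs to $\Omega^r$. Any other point has the form $z-\rho n$ with $0<\rho<r$, so it belongs to $B_r(z-rn)$. Hence $C_r\subseteq\Omega^r+B_r$. The last assertion follows from the continuity of $a_r(t)$ and $b_r(t)$, since for $r=1$ the arcs merge into the two half-circles of $T(a,b)$.
\end{proof}

\begin{thm}[Structure theorem for open strips]\label{thmstrip}
Let $1<\alpha<2$, and let $\Omega$ be an open strip of length $\pi\leq L\leq+\infty$.
\begin{itemize}
\item[(i)] If $L<M+2$, there is exactly one $\alpha$-Cheeger set. It is the strip $C_r$ with corners rounded by arcs of a radius $r<1$, and $r=\alpha|C_r|^{1-1/\alpha}/h_\alpha(\Omega)$.
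\item[(ii)] If $L\geq M+\pi$, there are infinitely many $\alpha$-Cheeger sets, namely the topped substrips of length $M$ which fit into $\Omega$.
\item[(iii)] If $M+2\leq L<M+\pi$ and some topped substrip of length $M$ fits into $\Omega$, the $\alpha$-Cheeger sets are exactly those which fit. If none fits, the conclusion of~{\rm (i)} holds.
\end{itemize}
\end{thm}
\begin{proof}
Let first $L<\infty$. If $b-a\geq M$, then by Lemma~\ref{inner} the set $T(c,c+M)$ fits for every $c\in[a,b-M]$, and Proposition~\ref{topped} describes the $\alpha$-Cheeger sets.

If $b-a<M$, then no topped substrip of length $M$ fits, by the last assertion of Proposition~\ref{topped}. The continuous function
\[
g(r):=\alpha|C_r|-rP(C_r)=(\alpha-1)|C_r|+|\Omega^r|-\pi r^2
\]
is positive for small $r$, and it tends to $2(\alpha-1)(b-a-M)<0$ as $r\nearrow1$. So it vanishes at some $r\in(0,1)$, and by Proposition~\ref{rounded} the corresponding $C_r$ is the only $\alpha$-Cheeger set.

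By~\eqref{ab}, we have $b-a<M$ in case~(i) and $b-a>M$ in case~(ii), so the theorem is proved for $L<\infty$. If $L=+\infty$, infinitely many topped substrips of length $M$ fit into a long finite portion of $\Omega$, and Proposition~\ref{topped} applies to $\Omega$ itself.
\end{proof}

\subsection{Generalized annuli}

Let now $\Omega$ be a generalized annulus, so that $|\Omega|=P(\Omega)=2L$ and $\RR(\Omega)=h^\circ:=(2L)^{1-1/\alpha}$. The only new competitors are the rings, and Lemma~\ref{count} takes care of them as well.

\begin{lem}\label{ring}
Every ring $A\subseteq\Omega$ satisfies
\begin{equation}\label{ringineq}
P(A)\geq\min\Big\{L+\frac{|A|}2\,,\ |A|+L-2\pi\Big\}\,.
\end{equation}
\end{lem}
\begin{proof}
Let $O$ be the bounded component of $\R^2\setminus\Omega$, and let $Q$ and $H$ be the simple polygons which define $A$, so that $O\subseteq H\subseteq Q\subseteq\Omega\cup O$. Each point of $\Omega$ is at distance less than $2$ from both horizontal sides. Hence $Q^2\subseteq O$ and $\Omega\cup O\subseteq H+B_2$, and~\eqref{outer} gives
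\[
2P(H)\geq2L+|O|-|H|-4\pi\,.
\]
If $|Q|>4\pi$, then~\eqref{B} gives $2P(Q)\geq|Q|+4\pi-|O|$, and adding we find $2P(A)\geq2L+|A|$. If $|Q|\leq4\pi$, the isoperimetric inequality gives $P(Q)\geq|Q|$, and so $P(A)\geq|A|+L-2\pi$.
\end{proof}

\begin{thm}[Structure theorem for generalized annuli]\label{thmannulus}
Let $1<\alpha<2$, and let $\Omega$ be a generalized annulus of length $L>3\pi$.
\begin{itemize}
\item[(i)] If $h^\circ<h^*$, then $\Omega$ is its only $\alpha$-Cheeger set. This is always the case when no topped substrip of length $M$ fits, for instance when $L<M+2$.
\item[(ii)] If $h^\circ>h^*$, all the topped substrips of length $M$ fit, and they are the only $\alpha$-Cheeger sets.
\item[(iii)] If $h^\circ=h^*$, all the topped substrips of length $M$ fit, and the $\alpha$-Cheeger sets are these sets and $\Omega$.
\end{itemize}
\end{thm}
\begin{proof}
Lemma~\ref{inner}, applied to portions of $\Omega$ of length $\pi$, shows that each disk $B_1(\gamma(c))$ lies in $\{|s-c|<\pi/2\}$. So $T(c,d)$ fits as soon as $L-(d-c)\geq\pi$. It does not fit if $L-(d-c)<2$, because both half-disks then contain the midpoint of the remaining arc of $\gamma$. If $h^*\leq h^\circ$, then $2L\geq\alpha^{\alpha/(\alpha-1)}(2M+\pi)>2(2M+\pi)$, and therefore
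\begin{equation}\label{room}
L-M>\frac{L+\pi}2>2\pi\,.
\end{equation}
This proves the assertions about fitting, and it shows that $h_\alpha(\Omega)\leq\min\{h^\circ,h^*\}$.

Simple polygons have $\RR\geq h^*$, by Lemma~\ref{key} with $r=1$ and $V=2M+\pi$. Let now $A\subseteq\Omega$ be any competitor satisfying~\eqref{ringineq}. Since $|A|\leq2L$, we have
\[
L+\frac{|A|}2\geq\sqrt{2L|A|}\geq h^\circ|A|^{\frac1\alpha}\,,\qquad |A|+L-2\pi>|A|+\pi\geq h^*|A|^{\frac1\alpha}\,,
\]
where the last inequality is the last one in~\eqref{chain}. Thus $\RR(A)>\min\{h^\circ,h^*\}$, unless $A=\Omega$. Lemma~\ref{reduction} now gives $h_\alpha(\Omega)=\min\{h^\circ,h^*\}$.

It remains to consider an $\alpha$-Cheeger set $E\neq\Omega$. Since~\eqref{ringineq} passes to the limit, the regions $Q_k$ of Lemma~\ref{reduction} are eventually simple polygons. Corollary~\ref{limit} and Lemma~\ref{key} then give $\RR(E)=h^*\leq h^\circ$ and $|E|=2M+\pi$. Step~I of the proof of Proposition~\ref{topped} shows that $E^1=\gamma(J)$, with $J\subseteq\R/L\Z$ compact and $|J|\geq M$.

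By the triangle inequality, $E$ contains the points $\Psi(s,t)$ with $\dist(s,J)+|t|<1$. So, over a gap of $J$ of length $\ell\leq4$, it covers an area of at least $\int_{\rm gap}2\big(1-\dist(s,J)\big)^+ds\geq\ell/2$. If no gap were longer than $4$, then~\eqref{room} would give
\[
|E|\geq2|J|+\frac{L-|J|}2\geq2M+\frac{L-M}2>2M+\pi\,.
\]
Hence some gap is longer than $4$. Call $[c,d]$ its complement. The outer half-disks at $c$ and $d$ are disjoint, and Step~II of the same proof shows that $E=T(c,c+M)$.
\end{proof}

\begin{rem}
In~\cite{PS} the last two theorems are stated for $L\geq9\pi/2$, so they are contained in Theorems~\ref{thmstrip} and~\ref{thmannulus}. The injectivity of $\Psi$ up to the lateral sides, which we made explicit in Definition~\ref{defstrip}, is implicit there. It prevents an end of the strip from resting on a horizontal side, along a seam which the perimeter would not see.
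\end{rem}

\end{document}
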